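\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ol}{\overline}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\Per}{\operatorname{Per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

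\title[A sharp criterion for global gradient estimates]{A sharp criterion for global gradient estimates of forced mean curvature flows with capillary-type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the forced mean curvature flow of graphs over a bounded domain has a gradient bound that is uniform in time. For the Neumann problem in dimensions $n\le7$, and for the contact angle problem in dimensions $n\le4$, the bound holds for every transport term if and only if the force admits no stable equilibrium in the domain. In higher dimensions the same is true up to the possible singularities of equilibria. We also weaken the known explicit coercivity condition, for graphs and for level-sets, and find the optimal one for constant forces in the plane. Finally, for every $n\ge3$ and every constant contact angle other than $\pi/2$, we construct a smooth uniformly convex domain on which the unforced flow has no translating solution. Thus the theorem of Altschuler and Wu does not extend to higher dimensions.
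\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with outward unit normal $\n$. We consider
\begin{equation}\label{eq}
\begin{cases}
u_t=v\div\left(\dfrac{Du}{v}\right)+c(x,u)v-f(x,u)&\text{in }\Omega\times(0,\infty),\\[2mm]
\partial_{\n}u=\phi(x)v^{1-q}&\text{on }\partial\Omega\times[0,\infty),\\
u(\cdot,0)=u_0&\text{on }\ol\Omega,
\end{cases}
\end{equation}
where $v=\sqrt{\eta^2+|Du|^2}$. The \emph{graph case} is $\eta=1$, $q\ge0$. The \emph{level-set case} is $\eta=0$, $q=1$, with solutions taken in the viscosity sense. The value $q=1$ gives the Neumann condition. The value $q=0$ prescribes the contact angle, and we then require $|\phi|<1$.

Our standing assumptions are those of \cite{J}. The boundary $\partial\Omega$ and the function $\phi$ are $C^3$, and $u_0\in C^{2,\alpha}(\ol\Omega)$ satisfies the boundary condition. The force $c(x,z)$ and the transport term $f(x,z)$ are $C^{1,\alpha}$, the functions $c,f,D_xc,D_xf$ are bounded, and $c_z\le0\le f_z$. By the \emph{smooth setting} we mean that $\partial\Omega,\phi,c,f$ are $C^\infty$ and that $c,f$ do not depend on $z$. In that setting we write $\cF[u]=v\div(Du/v)+cv$. Translating solutions $w(x)+\lambda t$ then correspond to the additive eigenvalue problem
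\begin{equation}\label{eigen}
\cF[w]-f=\lambda\ \text{ in }\Omega,\qquad \partial_{\n}w=\phi\,(\eta^2+|Dw|^2)^{(1-q)/2}\ \text{ on }\partial\Omega .
\end{equation}

The question is for which forces $Du$ stays bounded as $t\to\infty$. Known results give sufficient conditions, in the form of convexity of $\Omega$ or pointwise inequalities for $c$. We give a geometric condition that is also necessary.

\subsection{Literature}
Suppose first that $c=f=0$ and that $\Omega$ is strictly convex. For $q=0$ and $n=2$, Altschuler and Wu \cite{AW} proved convergence to a translating solution when the tangential derivative of the contact angle is smaller than the curvature of $\partial\Omega$. This covers every constant angle. In all dimensions, convergence is known for $q=1$ \cite{MWW}, for $q>0$ \cite{WWX}, and for $q=0$ with angle close to $\pi/2$ \cite{GMWW}; see \cite{CY} for anisotropic versions. The large time behavior for general angles and $n\ge3$ is listed as open in \cite{J}. It is shown in \cite{CHHL}, on arbitrary domains, that convergence holds whenever a translating solution exists.

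Estimates on nonconvex domains have been obtained for large forces. Gao, Lou and Xu \cite{GLX} treat $q=0$ with a large constant $c$. Jang, Kwon, Mitake and Tran \cite{JKMT} treat the level-set case with $\phi=f=0$. The result closest to ours is that of Jang \cite[Theorem 1.2]{J}. Let $\kappa=D\n$ be the second fundamental form of $\partial\Omega$, and let $-C_0$ be the least principal curvature. Let $K_0$ be the largest $r$ such that $B(y-r\n(y),r)\subset\Omega$ for all $y\in\partial\Omega$. Put $C_0^+=\max\{C_0,0\}$. Jang's theorem gives a global Lipschitz bound for $q>0$, for graphs and level-sets, provided
\begin{equation}\label{old}
\inf\left(\frac{c^2}{n-1}-|D_xc|-C_0^+|c|\right)>\frac{(n-1)C_0^+}{K_0}+(1+q)(C_0^+)^2 .
\end{equation}

\subsection{Main results}
Let $\beta=\phi$ if $q=0$, and $\beta=0$ if $q>0$. For an open set $E\subset\Omega$ let $\Sigma=\ol{\partial E\cap\Omega}$. A point belongs to $\reg\Sigma$ if, near it, $\Sigma$ is a smooth embedded hypersurface transversal to $\partial\Omega$, with boundary $\Sigma\cap\partial\Omega$, and $E$ lies on exactly one side of it. The other points of $\Sigma$ form $\sing\Sigma$.

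On $\reg\Sigma$ let $\nu$ be the unit normal pointing into $E$, let $A=D\nu$, and let $\mu$ be the outer conormal along $\partial\Omega$. Put $\bar\nu=\sqrt{1-\beta^2}\,\nu-\beta\mu$ and
\[
L=\Delta_\Sigma+|A|^2-\nu\cdot Dc,\qquad
\sigma=\frac{\kappa(\bar\nu,\bar\nu)-\beta A(\mu,\mu)}{\sqrt{1-\beta^2}}-\frac{\bar\nu\cdot D\beta}{1-\beta^2}.
\]

\begin{definition}
The set $E$ is an \emph{equilibrium} if $\Sigma\ne\emptyset$,
\begin{equation}\label{equil}
\div_\Sigma\nu+c=0\ \text{ on }\reg\Sigma,\qquad \nu\cdot\n=\beta\ \text{ on }\reg\Sigma\cap\partial\Omega,
\end{equation}
$\cH^{n-1}(\Sigma\cap B_r)\le Cr^{n-1}$ for all balls $B_r$, and $\cH^{n-3}(\sing\Sigma)=0$. For $n\le3$ the last condition means $\sing\Sigma=\emptyset$. The equilibrium is \emph{smooth} if $\sing\Sigma=\emptyset$. It is \emph{stable} if
\[
Q(\zeta):=\int_\Sigma\Big(|\nabla_\Sigma\zeta|^2-(|A|^2-\nu\cdot Dc)\zeta^2\Big)-\int_{\Sigma\cap\partial\Omega}\sigma\zeta^2\ge0
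\quad\text{for all }\zeta\in C^1_c(\reg\Sigma).
\]
\end{definition}

Equilibria are critical points of $\Per(E;\Omega)-\int_Ec-\int_{\partial E\cap\partial\Omega}\beta$, and $Q$ is the second variation. If $\Sigma$ moves with normal velocity $h\nu$ and its boundary stays on $\partial\Omega$, the usual variation formulas are
\begin{equation}\label{lin}
\delta(\div_\Sigma\nu+c)=-Lh,\qquad \delta(\nu\cdot\n-\beta)=-\sqrt{1-\beta^2}\,(\partial_\mu h-\sigma h).
\end{equation}
Set $n_*=7$ if $\beta\equiv0$ on $\partial\Omega$, and $n_*=4$ otherwise.

\begin{theorem}\label{thm:main}
Consider the graph case in the smooth setting.

{\rm(i)} Let $q=0$ or $q\ge1$, and suppose that there is no stable equilibrium. If $n\le n_*$, it suffices that there is no smooth one. Then, for every $f$, problem \eqref{eigen} has a smooth solution $(\lambda,w)$. Every solution of \eqref{eq} has $\sup_{\ol\Omega\times[0,\infty)}|Du|<\infty$, and $u-\lambda t-w$ converges to a constant in $C^\infty(\ol\Omega)$.

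{\rm(ii)} Let $q\in\{0,1\}$ or $q\ge3/2$, and suppose that there is a smooth stable equilibrium. Then there is $f\in C^\infty(\ol\Omega)$ such that every solution of \eqref{eq} has $\sup_t\osc u(\cdot,t)=\infty$. In particular, \eqref{eigen} has no solution. If $q=1$, the same holds in the level-set case.
\end{theorem}

\begin{corollary}
Consider the graph case in the smooth setting, with $n\le n_*$ and with $q\in\{0,1\}$ or $q\ge3/2$. The following are equivalent:
\begin{enumerate}
\item[(a)] for all $f$ and $u_0$, the gradient is bounded uniformly in time;
\item[(b)] for all $f$, problem \eqref{eigen} has a smooth solution;
\item[(c)] there is no smooth stable equilibrium.
\end{enumerate}
\end{corollary}

No convexity of $\Omega$ and no smallness of $\phi$ is assumed, and $c$ may vanish or change sign. When $c=0$, the hypotheses of \cite{AW} and \cite{MWW} give $\sigma>0$, and hence instability.

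The next theorem improves \eqref{old} in the full generality of \cite{J}.

\begin{theorem}\label{thm:explicit}
Let $q>0$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\displaystyle\inf\left(\frac{c^2}{n-1}-|D_xc|-C_0^+|c|\right)>\frac{(n-1)C_0^+}{K_0}$;
\item[(ii)] $n=2$, $c$ is constant, $f_z$ is bounded, and $c^2>C_0^+/K_0$.
\end{enumerate}
Then the solution of \eqref{eq} is Lipschitz on $\ol\Omega\times[0,\infty)$, in both the graph case and the level-set case.
\end{theorem}

\begin{proposition}\label{prop:sharp}
Let $n\ge2$, and let $C_*,K_*,c$ be positive constants with $c^2<(n-1)^2C_*/K_*$. Then there is a smooth domain with $C_0\le C_*$ and $K_0\ge K_*$ that has a smooth stable equilibrium for $\beta=0$.
\end{proposition}

By Theorem \ref{thm:main}(ii) with $q=1$, the threshold in Theorem \ref{thm:explicit}(ii) is therefore optimal. Letting $C_*K_*\to0$ shows that the factor $n-1$ on the right of (i) cannot be lowered either.

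For $q=0$, the estimate can fail even on a convex domain with no force and no transport.

\begin{theorem}\label{thm:AW}
Let $n\ge3$, $\eta=1$, $q=0$ and $c=f=0$, and let $\phi$ be a constant with $0<|\phi|<1$. There is a smooth, bounded, uniformly convex domain on which \eqref{eigen} has no solution and every solution of \eqref{eq} has $\sup_t\osc u(\cdot,t)=\infty$.
\end{theorem}

Some cases remain open. We do not prove Theorem \ref{thm:main}(i) for $0<q<1$ or for level-sets; there we have only Theorem \ref{thm:explicit}. We do not prove Theorem \ref{thm:main}(ii) for $0<q<1$, for $1<q<3/2$, or for singular equilibria.

\subsection{Discussions and main ideas}
If \eqref{eigen} has no solution, the graphs of the discounted approximations become tall, and suitable translates converge to a vertical cylinder over an equilibrium. This type of blow-up, with stability obtained from a positive Jacobi field, goes back to Schoen and Yau \cite{SY}; see also \cite{AM,Ei}. Related blow-up arguments for prescribed mean curvature graphs appear in \cite{CN,Z}.

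Two difficulties are specific to our problem. First, $f$ produces a vertical drift in the Jacobi equation, so a positive Jacobi field does not imply stability. We choose the height of the blow-up so that the field is bounded below along a whole vertical line. Second, for $q\ge1$ the boundary condition is not variational, and smooth convergence at $\partial\Omega$ is not available. We replace it by a Bernstein argument in a thin boundary layer.

The Bernstein function is that of \cite{WWX,J}, and the multiplier on an inscribed ball is from \cite{JKMT}. Bounding the gradient by the oscillation follows \cite{K,Guan,CHHL}. Theorem \ref{thm:AW} starts from the wedge phenomenon of Concus and Finn \cite{CF}. The new point is that for $n\ge3$ a saddle-shaped barrier can cut a sharp edge off from the rest of a convex body.

\subsection*{Organization of the paper}
Section \ref{sec:grad} contains the Bernstein estimates and the proof of Theorem \ref{thm:explicit}. Section \ref{sec:eigen} proves Theorem \ref{thm:main}(i). Section \ref{sec:ex} proves the negative results. The Appendix proves two lemmas used in Section \ref{sec:eigen}.

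\section{Gradient estimates}\label{sec:grad}

In this section $\eta\in(0,1]$. Constants $C$ do not depend on $\eta$ or $t$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $v\to\infty$, uniformly in $\eta$ and $t$.

The quantity $v^{q-1}\partial_{\n}u$ increases strictly with $\partial_\n u$. So the boundary condition can be solved for $\partial_\n u$ as a smooth function of the tangential gradient $D_Tu$, and the comparison principle holds. It gives $|u_t|\le M:=\sup|u_t(\cdot,0)|$.

The solution exists for all time once $Du$ is bounded on finite time intervals \cite{L}. This bound is \cite[Theorem 1.1]{J} for $q>0$, and it follows from Lemma \ref{lem:osc} for $q=0$. The level-set solution is the locally uniform limit of the solutions with $q=1$ as $\eta\to0$ \cite{J}.

We use the notation
\begin{gather*}
\nu=\frac{Du}{v},\qquad a=I-\nu\otimes\nu,\qquad \nabla\xi=\sqrt a\,D\xi,\qquad S=\frac{\sqrt a\,D^2u\,\sqrt a}{v},\qquad Y=\nabla\log v,\\
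\cP\xi=a^{ij}\xi_{ij}+c\,\nu\cdot D\xi-\xi_t,\qquad \cL\xi=\cP\xi-2Y\cdot\nabla\xi .
\end{gather*}
Here $\cL$ is the linearized operator without its zeroth order term. Direct computation gives
\begin{gather}
\cL u_l=f_{x_l}-vc_{x_l}+(f_z-vc_z)u_l,\qquad \cP u=f-c\eta^2/v,\qquad \tr S=-c+O(1/v),\label{id1}\\
\sqrt a\,D^2u=v(S\sqrt a+Y\otimes\nu),\qquad \nabla u=\eta\nu,\qquad S\nu=\eta Y/v,\qquad \nabla\nu^l=S\sqrt a\,e_l.\label{id2}
\end{gather}

Let $d\in C^3(\ol\Omega)$ be positive in $\Omega$, equal to the distance to $\partial\Omega$ near $\partial\Omega$, and such that $|Dd|\le1$. Put $N=-Dd$, and extend $\kappa$ as $DN$. Define
\[
W_0=\big(v^{q+1}-(q+1)\phi\,Du\cdot N\big)_+^{1/(q+1)},\qquad
W=W_0-\vartheta(d)\,\frac{\kappa(Du,Du)}{v}.
\]
Either $\vartheta\equiv0$, or we are in the smooth setting with $q>0$ and $\vartheta$ is a smooth function with $\vartheta(0)=0$, $\vartheta'(0)=1$ and small sup norm. For large $v$, the function $W$ is comparable to $v$.

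On $\partial\Omega$ let $\gamma=\n-(1-q)\phi v^{-q}\nu$. For large $v$, the product $\gamma\cdot\n$ is bounded below by a positive constant, and $\gamma=\n+o(1)$ if $q>0$. At a boundary maximum of a function $\xi$ we have $\gamma\cdot D\xi\ge0$.

\begin{lemma}\label{lem:bdry}
On $\partial\Omega$, for large $v$, we have $\gamma\cdot D\log W_0=O(1)$. If $q>0$, then $\gamma\cdot D\log W_0=-\kappa(\nu,\nu)+o(1)$. If $q>0$ and $\vartheta'(0)=1$, then $\gamma\cdot D\log W=o(1)$.
\end{lemma}

\begin{proof}
Write $W_0=B_0(x,Du)$. The vector $T=D_pB_0=W_0^{-q}(v^q\nu-\phi N)$ is tangent to $\partial\Omega$ by the boundary condition. Differentiating that condition along $T$ gives
\[
\gamma\cdot D^2u\,T=-\kappa(T,Du)+v^{1-q}\,T\cdot D\phi .
\]
Also $\gamma\cdot DW_0=\gamma\cdot D^2u\,T+\gamma\cdot D_xB_0$, with $D_xB_0=O(v^{1-q})$ and $T=\nu+O(v^{-q})$. This proves the first two claims. The term containing $\vartheta$ adds $(\gamma\cdot\n)\,v\,\kappa(\nu,\nu)$ to $\gamma\cdot DW$, which proves the third.
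\end{proof}

\begin{lemma}\label{lem:int}
Suppose that $We^{\Theta}$ has a local maximum, among present and earlier times, at a point of $\Omega\times(0,\infty)$ where $v$ is large. The following hold at that point, with thresholds, constants and $o(1)$ independent of $\Theta$.

{\rm(a)} If $q>0$ and $\vartheta\equiv0$, then $|Y|\le2|\nabla\Theta|+o(1)(1+|S|)$ and
\[
(1-o(1))\big(|S|^2+|\nabla\Theta|^2\big)+\cP\Theta\le|D_xc|+o(1).
\]

{\rm(b)} If $q>0$, $\ep>0$, and $\|\vartheta\|_\infty$ is small depending on $\ep$, then
\[
(1-\ep)|\nabla\Theta|^2+\cP\Theta\le C_{\ep,\vartheta}.
\]

{\rm(c)} If $q=0$, then $|Y|\le C(1+|S|+|\nabla\Theta|)$ and
\[
\tfrac14|S|^2+|\nabla\Theta|^2+\cP\Theta\le C\big(1+|\nabla\Theta|+|S\nabla\Theta|\big).
\]
\end{lemma}

\begin{proof}
At the maximum, $\nabla\log W=-\nabla\Theta$ and $\cP(\log W+\Theta)\le0$. With $Z=\nabla\log(v/W)=Y+\nabla\Theta$, this becomes
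\begin{equation}\label{max}
\frac{\cL W}{W}+\cP\Theta+|\nabla\Theta|^2\le2Z\cdot\nabla\Theta .
\end{equation}
Write $W=B(x,Du)$. The chain rule gives
\[
\cL W=B_{p_l}\cL u_l+B_{p_lp_m}a^{ij}u_{il}u_{jm}+2a^{ij}B_{x_ip_l}u_{jl}+a^{ij}B_{x_ix_j}+(c\nu-2\sqrt a\,Y)\cdot D_xB .
\]
Since $D_pB\cdot Du\ge0$ for large $v$, the first term is at least $-v\,D_pB\cdot D_xc-C$ by \eqref{id1}. Since $D_p^2v=a/v$, the part $v$ of $B$ contributes $v|S|^2$ to the second term. The remaining terms are estimated with $|\sqrt a\,D^2u|\le v(|S|+|Y|)$, which follows from \eqref{id2}.

Let $q>0$. For $i+j\le2$ we have $|D_p^j(B-v)|\le\ep_1v^{1-j}$, and $|D_x^iD_p^jB|\le\ep_2v^{1-j}$ if $i\ge1$. Here $\ep_1=C(\|\vartheta\|_\infty+v^{-q})$ and $\ep_2=C_\vartheta$. If $\vartheta\equiv0$, we may take $\ep_2=Cv^{-q}$. Therefore
\begin{align*}
|Z|&\le C\ep_1(|S|+|Y|)+C\ep_2,\\
\frac{\cL W}{W}&\ge|S|^2-C\ep_1(|S|^2+|Y|^2)-C\ep_2(1+|S|+|Y|)-(1+C\ep_1)|D_xc|-\frac Cv .
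\end{align*}
The first line and $Y=Z-\nabla\Theta$ give $|Y|\le2|\nabla\Theta|+C\ep_1|S|+C\ep_2$. Inserting these bounds in \eqref{max} and using Young's inequality proves (a) and (b).

Let $q=0$. Then $B=v-\phi N\cdot p\le2v$, so $\cL W/W\ge\frac12|S|^2-C(1+|S|+|Y|)$. By \eqref{id2}, $Z=(v/W)\phi\,S\sqrt a\,N+O(1)$. Now (c) follows from \eqref{max}.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $\eta=1$, and let $q=0$ or $q\ge1$. On $\ol\Omega\times[0,T]$, the gradient is bounded in terms of $\sup_{t\le T}\osc u(\cdot,t)$, $M$, $\sup|Du_0|$, and the bounds on the data along the solution. For a stationary solution, the bound does not involve $Du_0$.
\end{lemma}

\begin{proof}
Fix $x_*\in\Omega$. Take $\vartheta\equiv0$ and $\Theta=K(u-u(x_*,t))+K_1d$. Suppose that the maximum of $We^\Theta$ occurs at a positive time and that $v$ is large there.

On $\partial\Omega$, the quantity $\gamma\cdot Du$ is bounded if $q\ge1$, and it equals $\phi/v$ if $q=0$. By Lemma \ref{lem:bdry}, the maximum is not on $\partial\Omega$ if we take $K_1=C(1+K)$ for $q\ge1$ and $K_1=C$ for $q=0$.

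At an interior point, \eqref{id1} and \eqref{id2} give
\[
|\nabla\Theta|^2\ge K^2/2,\qquad |\nabla\Theta|+|\cP\Theta|\le C(1+K),\qquad |S\nabla\Theta|\le K|Y|/v+K_1|S|.
\]
For large $K$ this contradicts Lemma \ref{lem:int}(a) or (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $\vartheta\equiv0$. Let $(x_0,t_0)$ maximize $W$ on $\ol\Omega\times[0,T]$, and suppose that the maximum is very large. We derive a contradiction, with thresholds independent of $T$ and $\eta$.

\medskip
\noindent\textbf{Case 1: condition (i).}
If $\nabla\Theta$ and $\cP\Theta$ are bounded in Lemma \ref{lem:int}(a), then so are $S$ and $Y$. Hence $S\nu=o(1)$, and $|S|^2\ge c^2/(n-1)-o(1)$. For $\Theta=\log\rho(x)$ this gives
\begin{equation}\label{rho}
\frac{c^2}{n-1}-|D_xc|+\frac{\cP\rho}{\rho}\le o(1).
\end{equation}
The choice $\rho=1$ excludes $x_0\in\Omega$.

Let $x_0\in\partial\Omega$. Take $C_1$ slightly larger than $C_0^+$, and put $x_c=x_0-K_0\n(x_0)$. On the ball $B=B(x_c,K_0)$ let
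\[
\rho=1+\frac{C_1}{2K_0}\big(K_0^2-|x-x_c|^2\big).
\]
At $(x_0,t_0)$, Lemma \ref{lem:bdry} gives $\gamma\cdot D\log(\rho W)\le C_0-C_1+o(1)<0$. So the maximum of $\rho W$ on $\ol B\times[0,T]$ exceeds $W(x_0,t_0)$. Since $\rho=1$ on $\partial B$, it is attained in $B\times(0,T]$, at a point where $v$ is large. There $\rho\ge1$ and
\begin{equation}\label{Prho}
\cP\rho=-\frac{C_1}{K_0}\big(n-1+c\,\nu\cdot(x-x_c)\big)+o(1).
\end{equation}
Now \eqref{rho} contradicts (i).

\medskip
\noindent\textbf{Case 2: condition (ii).}
Again $x_0\in\partial\Omega$. We keep $B$ and $\rho$, with $C_0^+<C_1<c^2K_0$. Let $\xi=x+\nu/c$; this is approximately the center of curvature of the level curve. Put $\xi_0=\xi(x_0,t_0)$, and for a large fixed $\Lambda$ take
\[
\Theta=\log\rho-\Lambda|\xi-\xi_0|^2 .
\]
The second term is nonpositive and vanishes at $(x_0,t_0)$ together with its gradient. So, as in Case 1, $We^\Theta$ has its maximum in $B\times(0,T]$, and $\Theta>0$ there. In particular $|\xi-\xi_0|\le C\Lambda^{-1/2}$.

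Since $n=2$, \eqref{id1} and \eqref{id2} give $S=-ca+O((1+|Y|)/v)$, and hence $\nabla\xi=O((1+|Y|)/v)$. By Lemma \ref{lem:int}(a), $Y$ is bounded, so $\nabla\xi=o(1)$. The chain rule gives
\[
\cP\nu=-|S|^2\nu+v^{-1}a\,\cL(Du)=-c^2\nu+o(1).
\]
As $\cP x=c\nu$, we get $\cP\xi=o(1)$. Thus \eqref{rho} still holds, that is, $c^2\rho+\cP\rho\le o(1)$.

We have $|\xi_0-x_c|^2=K_0^2+c^{-2}+o(1)$, because $\nu\cdot\n=o(1)$ at $(x_0,t_0)$. Expanding $|\xi-x_c|^2$, we find
\[
c\,\nu\cdot(x-x_c)=\tfrac12c^2\big(K_0^2-|x-x_c|^2\big)+O(\Lambda^{-1/2})+o(1).
\]
By \eqref{Prho}, $c^2\rho+\cP\rho=c^2-C_1/K_0+O(\Lambda^{-1/2})+o(1)$. This is positive for large $\Lambda$, a contradiction.
\end{proof}

\section{The additive eigenvalue problem}\label{sec:eigen}

In this section we are in the smooth setting, with $\eta=1$ and with $q=0$ or $q\ge1$. We first record a standard reduction; compare \cite{AW,CHHL}.

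\begin{lemma}\label{lem:conv}
If one solution of \eqref{eq} has $\sup_t\osc u(\cdot,t)<\infty$, then all the conclusions of Theorem \ref{thm:main}{\rm(i)} hold for the given $f$.
\end{lemma}

\begin{proof}
By comparison, every solution has bounded oscillation. By Lemma \ref{lem:osc}, it has bounded gradient, so all derivatives of $u$ are bounded for $t\ge1$. Then $u_t$ solves a uniformly parabolic linear equation with a homogeneous oblique boundary condition and no zeroth order terms. Hence $\max u_t$ is nonincreasing and $\min u_t$ is nondecreasing. By Harnack's inequality their difference decays exponentially. So $u_t$ tends exponentially to a constant $\lambda$, and $u-\lambda t$ converges smoothly to a solution of \eqref{eigen}. By comparison and the strong maximum principle, $\lambda$ is unique and $w$ is unique up to a constant.
\end{proof}

For $k\in(0,1)$ we use the discounted problem
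\begin{equation}\label{disc}
\cF[u_k]=f+ku_k\ \text{ in }\Omega,\qquad \partial_\n u_k=\phi v_k^{1-q}\ \text{ on }\partial\Omega .
\end{equation}
To solve it, run \eqref{eq} with $f+kz$ in place of $f$. The functions $u_0\pm C/k$ are barriers, Lemma \ref{lem:osc} bounds the gradient, and $|u_t|\le Me^{-kt}$. So the flow converges to a smooth solution $u_k$, and $|ku_k|\le C$.

Let $\cC=\Omega\times\R$, with vertical coordinate $z$ and vertical unit vector $e_z$. Let $U_k=\{z<u_k(x)\}$, and let $\Gamma_k$ be the graph of $u_k$. Put $\psi_k=1/v_k$, and orient $\Gamma_k$ by $\boldsymbol\nu=(Du_k,-1)/v_k$. Then
\begin{equation}\label{H}
\div_{\Gamma_k}\boldsymbol\nu=-c+(f+kz)\psi_k .
\end{equation}
A \emph{limit set} is an $L^1_{\rm loc}$ limit $U$ of translates $U_k-z_ke_z$ along a sequence $k\to0$. We write $\Gamma(U)=\ol{\partial U\cap\cC}$. The next two lemmas are proved in the Appendix.

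\begin{lemma}\label{lem:limit}
{\rm(a)} Every sequence of translates has a subsequence converging to a limit set $U$. The translated graphs then converge to $\Gamma(U)$, locally in Hausdorff distance. As $j\to\pm\infty$, the sets $U+je_z$ converge in the same sense to vertical cylinders, which are also limit sets.

{\rm(b)} The set $\Gamma(U)$ is smooth near any point of $\cC$ at which it is touched from one side by a smooth hypersurface. The graphs converge smoothly near regular points in $\cC$. If $q=0$, they also converge smoothly near regular points on $\partial\cC$.

{\rm(c)} If $U=E\times\R$ and $\Gamma(U)\neq\emptyset$, then $E$ is an equilibrium. If $E$ is stable and $n\le n_*$, then $E$ is smooth.
\end{lemma}

\begin{lemma}\label{lem:test}
Let $E$ be an equilibrium, and let $\Sigma'\subset\reg\Sigma$ be relatively open and connected. Suppose that $Q(\zeta)<0$ for some $\zeta\in C^1_c(\Sigma')$. Then there are a compact set $\cK\subset\Sigma'$ and a function $\rho$, smooth near $\cK$, such that
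\[
L\rho>0\ \text{ on }\cK,\qquad\partial_\mu\rho<\sigma\rho\ \text{ on }\cK\cap\partial\Omega .
\]
Moreover, $\rho$ is positive somewhere in $\cK$ and negative on the boundary of $\cK$ relative to $\Sigma'$.
\end{lemma}

The main step is the following.

\begin{proposition}\label{prop:stable}
If $E\times\R$ is a limit set and $\Sigma\neq\emptyset$, then $E$ is stable.
\end{proposition}

\begin{proof}
Let $U_k-z_ke_z\to E\times\R$. Fix a component $\Sigma_0$ of $\reg\Sigma$ and a point $y_0\in\Sigma_0\cap\Omega$. We show that $Q\ge0$ on $C^1_c(\Sigma_0)$, passing to subsequences freely.

\medskip
\emph{Step 1. We choose new heights.}
The oscillation of $u_k$ on each ball about $y_0$ tends to infinity. So there are $r_k\to0$ with $r_k\sup_{B(y_0,r_k)}v_k\to\infty$. Let $x_k$ maximize $(2r_k-|x-y_0|)v_k(x)$, and put $s_k=r_k-|x_k-y_0|/2$. Then
\begin{equation}\label{pick}
x_k\to y_0,\qquad s_kv_k(x_k)\to\infty,\qquad v_k\le2v_k(x_k)\ \text{ on }B(x_k,s_k).
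\end{equation}
From now on $\Gamma_k$ is translated so that $z=u_k-u_k(x_k)$ on it. Let $U'$ be the corresponding limit set, and let $\lambda=\lim ku_k(x_k)$.

Vertical translates of $U_k$ are nested, so $U'$ and $E\times\R$ are nested. Their boundaries meet at $(y_0,0)$. Near any interior point where $\Gamma(U')$ meets $\Sigma_0\times\R$, it is smooth by Lemma \ref{lem:limit}(b). There both hypersurfaces solve $\div\boldsymbol\nu=-c-(f+\lambda)\,\boldsymbol\nu\cdot e_z$. By the strong maximum principle and connectedness, $\Gamma(U')\supset\Sigma_0\times\R$.

Let $E''\times\R$ be the union of all vertical translates of $U'$ if $U'\supset E\times\R$, and their intersection otherwise. By Lemma \ref{lem:limit}, $E''$ is an equilibrium whose boundary $\Sigma''$ contains $\Sigma_0$. The set $U'$ lies between $E\times\R$ and $E''\times\R$.

Put $\Sigma'=\Sigma_0\setminus\sing\Sigma''$. This set is connected and contains $\Sigma_0\cap\Omega$. Near each of its points $E''=E$. Hence $U'=E\times\R$ over a neighborhood of $\Sigma'$. The set $\Sigma_0\setminus\Sigma'$ is $\cH^{n-3}$-null, so it has zero capacity in $\Sigma_0$. It therefore suffices to prove that $Q\ge0$ on $C^1_c(\Sigma')$.

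\medskip
\emph{Step 2. We obtain a Jacobi field that is bounded below.}
Let $\Sigma^*=\Sigma'$ if $q=0$, and $\Sigma^*=\Sigma'\cap\Omega$ if $q\ge1$. The graphs converge smoothly along $\Sigma^*\times\R$. Let $e_z^T=e_z+\psi_k\boldsymbol\nu$ be the tangential part of $e_z$, and put $g_k=f+ku_k$. Differentiating \eqref{H} along $e_z^T$ gives
\[
\Delta_{\Gamma_k}\psi_k+\big(|A_{\Gamma_k}|^2-\boldsymbol\nu\cdot Dc\big)\psi_k+g_k\,e_z^T\cdot\nabla_{\Gamma_k}\psi_k+\big(\psi_k\,\boldsymbol\nu\cdot Df+k|e_z^T|^2\big)\psi_k=0 .
\]
If $q=0$, vertical translations preserve the contact angle, so $\psi_k$ also satisfies the Robin condition given by \eqref{lin} on $\partial\Gamma_k$. By Harnack's inequality and Schauder estimates, $v_k(x_k)\psi_k$ converges smoothly to a positive function $\Psi$ on $\Sigma^*\times\R$. It solves
\begin{equation}\label{Psi}
L\Psi+\Psi_{zz}+(f+\lambda)\Psi_z=0,
\end{equation}
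with $\partial_\mu\Psi=\sigma\Psi$ on $\partial\cC$ if $q=0$.

Consider the curve $x'(z)=Du_k/|Du_k|^2$, $x(0)=x_k$, for $|z|\le R$. Its lift to $\Gamma_k$ has height $z$. While it stays in $B(x_k,s_k)$, its speed is at most $C_R/v_k(x_k)=o(s_k)$. So it never leaves that ball, and \eqref{pick} gives $\Psi(y_0,z)\ge1/2$ for every $z$. The coefficients of \eqref{Psi} do not depend on $z$. Harnack's inequality therefore gives
\begin{equation}\label{lower}
\inf_{\cK'\times\R}\Psi>0\qquad\text{for every compact }\cK'\subset\Sigma^* .
\end{equation}

Suppose now that $Q$ takes a negative value on $C_c^1(\Sigma')$, and take $\cK,\rho$ from Lemma \ref{lem:test}. We will find $s\ge1$, functions $\omega>0$ and $\rho_*$, and a compact set $\cK'\subset\cK\cap\Sigma^*$ with two properties.
\begin{enumerate}
\item[(P1)] $L(\omega\rho_*^s)>0$ wherever $\rho_*>0$ in $\cK$. Also, $\rho_*$ is positive somewhere in $\cK'$ and negative on the relative boundary of $\cK$.
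\item[(P2)] For large $R$, the function $F_R=\omega\,(\rho_*-z^2/R^2)_+^s/\Psi$ attains its supremum over $(\cK\cap\Sigma^*)\times\R$ at a point of $\cK'\times\R$.
\end{enumerate}
For $q=0$, take $s=1$, $\omega=1$, $\rho_*=\rho$ and $\cK'=\cK$.

\medskip
\emph{Step 3. We prove {\rm(P1)} and {\rm(P2)} for $q\ge1$.}
Here $\mu=\n$ and $\sigma=\kappa(\nu,\nu)$. Put $V=|A|^2-\nu\cdot Dc$. Fix $s>1$ so close to $1$ that
\[
\Delta_\Sigma\rho+V\rho/s>0\ \text{ on }\cK,\qquad \partial_\n\rho<\sigma\rho/s\ \text{ on }\cK\cap\partial\Omega .
\]
Fix $\vartheta$ with $\vartheta'(0)=1$ such that Lemma \ref{lem:int}(b) holds with $\ep=1-1/s$. Let $W_k$ be the corresponding function $W$ for $u_k$. Along $\Sigma^*\times\R$ we have $W_k/v_k\to\omega:=1-\vartheta(d)\kappa(\nu,\nu)$. On $\partial\Omega$ we have $\omega=1$ and $\partial_\n\omega=\sigma$. So $\rho_1=\omega^{-1/s}\rho$ satisfies $\partial_\n\rho_1\le-c_0$ on $\cK\cap\partial\Omega$ for some $c_0>0$.

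Let $\ep'$ be small, let $K$ be large, and put $\delta=\ep'/(2K)$. Choose a smooth convex function $\ell$ with $|\ell|,|\ell'|\le\ep'$, with $\ell''=K$ on $[0,\delta]$, and with $\ell=0$ on $[2\delta,\infty)$. Put
\[
\rho_*=\rho_1+\ell(d),\qquad \cK'=\cK\cap\{d\ge\delta\}.
\]
Then $\omega\rho_*^s=(\rho+\omega^{1/s}\ell(d))^s$, and $\Delta_\Sigma(\omega^{1/s}\ell(d))\ge-C\ep'$ with $C$ independent of $K$. For positive $h$ we have $L(h^s)\ge sh^{s-1}(\Delta_\Sigma h+Vh/s)$. So (P1) holds if $\ep'$ is small. We fix such an $\ep'<c_0/4$.

Extend $\rho_1$ smoothly to a thin tubular neighborhood $\mathcal N\subset\ol\Omega$ over $\cK$. Let $\tau$ be the signed distance to a smooth extension of $\Sigma$ there. On $\mathcal N$ define
\[
\Xi=\rho_1+\ell(d)+K\tau^2-z^2/R^2,\qquad z=u_k-u_k(x_k).
\]
On $\{\Xi\ge0\}$ the height $z$ is bounded, so $\tau\to0$ uniformly there as $k\to0$. Hence, for small $k$, this set avoids the relative boundary of $\mathcal N$. On it we have $\Xi\le C$ and $|z|\le CR$, with $C$ independent of $K$ and $R$.

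Let $y_k$ maximize $\Xi_+^sW_k$ on $\mathcal N$. Comparison with a fixed point of $\cK'$ where $\rho_*>0$ shows that $v_k(y_k)\to\infty$.

Suppose that $y_k\in\partial\Omega$. Since $\gamma\cdot Du_k$ is bounded,
\[
\gamma\cdot D\Xi\le-c_0+\ep'+C/R+o(1)\le-c_0/2
\]
for large $R$ and small $k$. Since $\gamma\cdot D\log W_k=o(1)$ by Lemma \ref{lem:bdry}, this is impossible.

Suppose that $0<d(y_k)<\delta$. Lemma \ref{lem:int}(b), with $\Theta=s\log\Xi$, gives $s\,\cP\Xi/\Xi\le C$. Thus $\cP\Xi\le C$, with $C$ independent of $K$ and $R$. On the other hand, $Dd$ and $D\tau$ are orthonormal on $\cK\cap\partial\Omega$. So $|\nabla d|^2+|\nabla\tau|^2\ge1/2$ at $y_k$ if $\delta$ is small, whatever the direction of $Du_k$. Since $\nabla u_k$ and $\cP u_k$ are bounded, for $R\ge1$ we get
\[
\cP\Xi\ge K|\nabla d|^2+2K|\nabla\tau|^2-C-o(1)\ge K/2-C-o(1).
\]
This is a contradiction once $K$ is fixed large enough.

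Hence $d(y_k)\ge\delta$. Along $(\cK\cap\Sigma^*)\times\R$ we have $\Xi_+^sW_k/v_k(x_k)\to F_R$ locally uniformly. This proves (P2).

\medskip
\emph{Step 4. We reach a contradiction.}
By \eqref{lower} and (P1), the number $m=\sup_{\cK'\times\R}\omega(\rho_*)_+^s/\Psi$ is finite and positive. Let $(y_R,z_R)$ be the maximum point in (P2). Then $F_R(y_R,z_R)\to m$ as $R\to\infty$. By \eqref{lower}, $\rho_*(y_R)$ is bounded below by a positive constant. Also
\[
F_R(y_R,z_R)\le m\left(1-\frac{z_R^2}{R^2\rho_*(y_R)}\right)^s,
\]
so $z_R/R\to0$.

If $q=0$ and $y_R\in\partial\Omega$, then $\partial_\mu F_R\ge0$ gives $\partial_\mu\rho\ge\sigma(\rho-z_R^2/R^2)$. This is false for large $R$. So in all cases the maximum is interior, and \eqref{Psi} gives
\[
\big(L+\partial_z^2+(f+\lambda)\partial_z\big)\big[\omega(\rho_*-z^2/R^2)^s\big]\le0\quad\text{at }(y_R,z_R).
\]
Letting $R\to\infty$, we find a point of $\cK$ where $\rho_*>0$ and $L(\omega\rho_*^s)\le0$. This contradicts (P1).
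\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
Suppose that $\osc u_k\to\infty$ along a sequence $k\to0$. Put $R_k=\sqrt{\osc u_k}$. By the pigeonhole principle, there are values $z_k$ of $u_k$ with $|\{|u_k-z_k|<R_k\}|\to0$. Then a subsequence of $U_k-z_ke_z$ converges to a cylinder $E\times\R$. Its boundary is nonempty, because every translated graph meets $\{z=0\}$. By Lemma \ref{lem:limit}(c) and Proposition \ref{prop:stable}, $E$ is a stable equilibrium, and it is smooth if $n\le n_*$. This contradicts the hypothesis.

So $\osc u_k$ stays bounded as $k\to0$, and Lemma \ref{lem:osc} bounds $Du_k$. By elliptic regularity, a subsequence of $(ku_k(x_*),\,u_k-u_k(x_*))$ converges to a smooth solution $(\lambda,w)$ of \eqref{eigen}. Now apply Lemma \ref{lem:conv} to $w+\lambda t$.
\end{proof}

\section{Obstructions and counterexamples}\label{sec:ex}

\subsection{A stable equilibrium is an obstruction}

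\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Let $E$ be a smooth stable equilibrium. On each component $\Sigma_i$ of $\Sigma$ there is a first eigenfunction $\rho>0$, with
\[
L\rho=-\lambda_i\rho,\qquad\partial_\mu\rho=\sigma\rho,\qquad\lambda_i\ge0 .
\]
Choose $\tau_0\in C^\infty(\ol\Omega)$ that vanishes exactly on $\Sigma$, is positive in $E$ and negative in $\Omega\setminus\ol E$, and satisfies $D\tau_0=\nu/\rho$ on $\Sigma$. Its level sets leave $\Sigma$ with normal velocity $\rho\nu$.

\medskip
\emph{Step 1. We adjust the boundary condition.}
On $\partial\Omega$ put
\[
h=\begin{cases}
\phi(1-\phi^2)^{-1/2}\big(\tau_0^4+|D_T\tau_0|^2\big)^{1/2}&\text{if }q=0,\\
\phi\,\tau_0^2&\text{if }q=1,\\
-K\tau_0^3&\text{if }q\ge3/2.
\end{cases}
\]
By \eqref{equil} and \eqref{lin}, $\partial_\n\tau_0-h$ vanishes to second order on $\Sigma\cap\partial\Omega$. So it equals $\tau_0^2h_1$ for some $h_1\in C^\infty(\ol\Omega)$. Let
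\[
\tau=\tau_0+\vartheta(d)\tau_0^2h_1,
\]
where $\vartheta(0)=0$, $\vartheta'(0)=1$ and $\|\vartheta\|_\infty$ is small. Then $\tau$ has the properties required of $\tau_0$, and $\tau=\tau_0$, $\partial_\n\tau=h$ on $\partial\Omega$.

Define $w=-1/\tau$ on $\ol\Omega\setminus\Sigma$. For $q\in\{0,1\}$, the function $w$ satisfies the boundary condition exactly. For $q\ge3/2$ we have $\partial_\n w=-K\tau$, while $v^{1-q}\le C|\tau|$ on $\partial\Omega$ with $C$ independent of $K$. So for large $K$ we have $\partial_\n w\le\phi v^{1-q}$ where $\tau>0$, and the reverse inequality where $\tau<0$.

\medskip
\emph{Step 2. We choose $f$.}
Put $m=(\tau^4+|D\tau|^2)^{1/2}$, which is positive on $\ol\Omega$. Then
\[
\cF[w]=\frac1{\tau^2}\left(\Delta\tau-\frac{D^2\tau(D\tau,D\tau)}{m^2}+cm\right)-\frac{2\tau|D\tau|^2}{m^2}.
\]
The expression in parentheses is smooth on $\ol\Omega$. By \eqref{lin}, it equals $\lambda_i\tau+O(\tau^2)$ near $\Sigma_i$. Hence $\cF[w]=f_0/\tau+f_1$, where $f_0,f_1$ are smooth on $\ol\Omega$ and $f_0\ge0$.

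Replacing $\eta=1$ by $\eta\in(0,1]$ changes $\cF[w]$ by at most $C_1|\tau|$. Take $f=f_1-(C_1+1)\tau$. Then, for all $\eta\in(0,1]$,
\[
\cF[w]-f\ge\tau\ \text{ where }\tau>0,\qquad \cF[w]-f\le\tau\ \text{ where }\tau<0 .
\]

\medskip
\emph{Step 3. We compare.}
Suppose that $\osc u(\cdot,t)\le K'$ for $t\le T$. Since $w\to-\infty$ as $\tau\downarrow0$, the minimum of $u(\cdot,t)-w$ over $\{\tau>0\}$ is attained only in $\{\tau>\delta\}$. Here $\delta>0$ depends only on $K'$ and $\tau$. On $\{\tau\ge\delta\}$, the function $w+\delta t$ is a subsolution. By the maximum principle and Hopf's lemma, $\min_{\{\tau>0\}}(u-w)-\delta t$ is nondecreasing. In the same way, $\max_{\{\tau<0\}}(u-w)+\delta t$ is nonincreasing.

Hence $K'\ge2\delta T-C$, and $T$ is bounded in terms of $K'$ and $u_0$. For $q=1$ this bound is uniform in $\eta\in(0,1]$, so it passes to the level-set solution.
\end{proof}

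\subsection{Optimality of the constants}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Put $r=(n-1)/c$. Choose $K>K_*$ and $C'<C_*$ with $C'>K/r^2$. Take $p\in\R^n$ with $|p|^2=K^2+r^2$, and let $\theta$ be the angle between $x$ and $p$. The sphere $\partial B(p,r)$ meets $\partial B(0,K)$ orthogonally, along $\theta=\theta_0$ say.

For small $\delta>0$, choose $g\in C_c^\infty(\R)$ with $g(0)=g'(0)=0$ and $-\delta\le g''\le g''(0)=K+K^2C'$. Let
\[
\Omega=\big\{|x|<K+\ep^2g\big((\theta-\theta_0)/\ep\big)\big\}.
\]
The meridian curvature of $\partial\Omega$ is $1/K-g''/K^2+O(\ep)$, and it equals $-C'$ at $\theta_0$. The other principal curvatures are $1/K+O(\ep)$. So, for small $\delta$ and $\ep$, they all lie in $[-C_*,1/K_*)$, and $C_0\le C_*$.

A ball of radius $K_*$ tangent to $\partial\Omega$ from inside lies in $\Omega$ near the point of tangency, by this curvature bound. It lies in $\Omega$ elsewhere because $\partial\Omega\to\partial B(0,K)$ in $C^1$ and $K_*<K$. Thus $K_0\ge K_*$.

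The set $E=\Omega\cap B(p,r)$ is a smooth equilibrium, with $\nu=(p-x)/r$ and $\sigma=-C'$. On $\Sigma$ consider
\[
\zeta=\nu\cdot p=r+\frac{K^2-|x|^2}{2r}>0 .
\]
It satisfies $L\zeta=0$, and $\partial_\mu\zeta/\zeta=-K/r^2>\sigma$ on the boundary. Hence $Q\ge0$.
\end{proof}

\subsection{A convex domain without translating solutions}

\begin{proof}[Proof of Theorem \ref{thm:AW}]
Replacing $u$ by $-u$ if necessary, we assume $\beta=\phi\in(0,1)$. Write $x=(x',x_{n-1},x_n)$ with $x'\in\R^{n-2}$. For $b>0$ let
\[
g=\frac1b\sqrt{x_{n-1}^2+\tfrac14(|x'|-1)_+^2},\qquad
\Omega_0=\Big\{\sqrt{g^2+4(x_n-2)_+^2}<x_n\Big\}.
\]
This domain is bounded and convex. Its boundary is $C^1$ outside the edge $\{|x'|\le1,\ x_{n-1}=x_n=0\}$.

\medskip
\emph{Step 1. We construct a barrier hypersurface.}
First take $b=b_0$, where $b_0/\sqrt{1+b_0^2}=\beta$. Let
\[
h=x_{n-1}^2-2|x'|^2,\qquad\tau=x_n-1-\ep h,\qquad\nu=-D\tau/|D\tau| .
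\]
Since $n\ge3$, we have $\Delta h<0$. So $\div\nu=\ep\Delta h+O(\ep^3)<0$ on $\ol{\Omega_0}$ for small $\ep>0$.

Near $x_n=1$, the boundary is the graph $x_n=g$. There
\[
\nu\cdot\n=\frac{1+\ep\,Dh\cdot Dg}{\sqrt{1+|Dg|^2}}+O(\ep^2).
\]
We have $|Dg|\le1/b$, with equality only where $|x'|\le1$. At such points of $\{g=1\}$ we have $Dh\cdot Dg=2$. By compactness, for small $\ep$,
\begin{equation}\label{barrier}
\div\nu<0\ \text{ on }\ol{\Omega_0},\qquad\nu\cdot\n>\beta\ \text{ on }\partial\Omega_0\cap\{\tau=0\}.
\end{equation}
Fix $\ep$, and then fix $b<b_0$ so close to $b_0$ that \eqref{barrier} persists. Now $\beta\sqrt{1+b^2}>b$.

Let $\Omega_j$ be smooth uniformly convex domains converging to $\Omega_0$. Their normals converge uniformly away from the edge. Suppose that $(\lambda_j,w_j)$ solves \eqref{eigen} on $\Omega_j$ for infinitely many $j$.

\medskip
\emph{Step 2. The barrier bounds $\lambda_j$ from above.}
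Choose $\delta>0$ with $\nu\cdot\n>\beta$ on $\partial\Omega_0\cap\{0\le\tau\le\delta\}$. Mollify the defining function of $\Omega_0$ and multiply it by a large constant. This gives $\Phi\in C^\infty(\R^n)$ with
\[
D\Phi\cdot\n-\beta|D\Phi|>1\quad\text{on }\partial\Omega_0\cap\{\tau\ge0\}.
\]
Both inequalities also hold on the corresponding parts of $\partial\Omega_j$ for large $j$.

Let $G$ be smooth and nonincreasing on $(0,\infty)$, equal to $-\log$ near $0$, and constant on $[\delta,\infty)$. Put $w=G(\tau)+\Phi$ on $\{\tau>0\}$. Then $Dw=|G'||D\tau|\nu+D\Phi$, so the triangle inequality gives
\begin{equation}\label{super}
\partial_\n w>\beta|Dw|+1>\beta\sqrt{1+|Dw|^2}\quad\text{on }\partial\Omega_j\cap\{\tau>0\}.
\end{equation}
As $\tau\downarrow0$, the matrix $a$ of $w$ satisfies $a=I-\nu\otimes\nu+O(\tau)$ and $a(D\tau,D\tau)=O(\tau^2)$. Therefore
\[
\cF[w]=\tau^{-1}|D\tau|\div\nu+O(1).
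\]
By \eqref{barrier}, $\cF[w]\le C_1$ on $\Omega_j\cap\{\tau>0\}$, with $C_1$ independent of $j$.

The function $w_j-w$ attains a maximum on $\ol{\Omega_j}\cap\{\tau>0\}$. By \eqref{super}, the maximum point is not on $\partial\Omega_j$. At that point, $\lambda_j=\cF[w_j]\le\cF[w]\le C_1$.

\medskip
\emph{Step 3. The edge forces $\lambda_j\to\infty$.}
Integrate $\div(Dw_j/v)=\lambda_j/v$ over $\Omega_j\cap\{x_n<t\}$. Since $v\ge1$, we get
\[
\lambda_j^+\,|\Omega_j\cap\{x_n<t\}|\ge\beta\,\cH^{n-1}(\partial\Omega_j\cap\{x_n<t\})-\cH^{n-1}(\Omega_j\cap\{x_n=t\}).
\]
As $j\to\infty$, the three measures converge to those for $\Omega_0$, by convexity. For $\Omega_0$, the volume is $O(t^2)$. The right-hand side is at least
\[
2t\,|B_1^{n-2}|\big(\beta\sqrt{1+b^2}-b\big)-O(t^2).
\]
So $\liminf\lambda_j\ge c_1/t$ for all small $t$, with $c_1>0$. This contradicts Step 2.

Thus \eqref{eigen} has no solution on $\Omega_j$ for large $j$. By Lemma \ref{lem:conv}, no solution of \eqref{eq} on $\Omega_j$ has bounded oscillation.
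\end{proof}

\section*{Appendix}

We use the following known results.

\smallskip
(R1) Sets that minimize perimeter in an open subset of $\R^m$, up to an error $\Lambda|U\triangle F|$, form a compact class, and their perimeter measures converge. Their boundaries are $C^{1,\alpha}$ outside a closed set of dimension at most $m-8$. Convergence is $C^{1}$, with uniform $C^{1,\alpha}$ bounds, near regular points of the limit. Their tangent cones are minimizing, and a minimizing cone on one side of a hyperplane is a half-space. See \cite{Maggi,Simon}.

(R2) For the capillary energy with a Lipschitz coefficient $|\beta|<1$, compactness and convergence near regular points hold up to the wall. Young's law holds at regular points, and the singular set is $\cH^{m-3}$-null \cite{DM1,DM2}. The singular set is empty for $m\le4$, because minimizing capillary cones are then flat \cite{CEL}.

(R3) Integral varifolds with bounded mean curvature and orthogonal free boundary satisfy a monotonicity formula and Allard's regularity theorem at the wall. In particular, a point is regular if a tangent cone there is an orthogonal half-hyperplane of multiplicity one \cite{GJ}.

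(R4) A stable minimal hypercone in $\R^m$, $3\le m\le7$, that is smooth and embedded away from its vertex is a hyperplane \cite{Simons}.

\begin{proof}[Proof of Lemma \ref{lem:limit}]
\emph{Step 1. Compactness.}
Extend $X=(-Du_k,1)/v_k$ to $\cC$ independently of $z$. It has unit length and uniformly bounded divergence, and it is the outer normal of $U_k$ on $\Gamma_k$. On $\partial\cC$ we have $X\cdot\n=-\beta_k$, where $\beta_k=\phi v_k^{-q}$. Since $|\beta_k|\le\min\{|\phi|v_k^{-q},(1-v_k^{-2})^{1/2}\}$, there is $\theta<1$ with $|\beta_k|\le\theta$ for all $k$. If $F\triangle U_k$ is compactly contained in a ball $B$, the divergence theorem gives
\[
\Per(U_k;\cC\cap B)\le\Per(F;\cC\cap B)+\int_{\partial\cC}\beta_k(\chi_{U_k}-\chi_F)+\Lambda|U_k\triangle F| .
\]
Thus (R1) applies in $\cC$, and (R2) applies if $q=0$.

For small $r$, a set $G\subset\cC\cap B_r$ has trace on $\partial\cC$ of measure at most $(1+Cr)\Per(G;\cC)$. Compare $U_k$ with $U_k\setminus B_r$ and with $U_k\cup(B_r\cap\cC)$. Since $\theta<1$, the isoperimetric inequality gives the usual density estimates for balls centered on $\Gamma_k$, up to the wall:
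\[
|U_k\cap B_r|\ge cr^{n+1},\qquad |(\cC\setminus U_k)\cap B_r|\ge cr^{n+1},\qquad cr^n\le\Per(U_k;\cC\cap B_r)\le Cr^n .
\]
These estimates pass to limit sets and imply Hausdorff convergence. The translates $U+je_z$ are monotone in $j$, and their limits are limit sets by a diagonal argument. This proves (a). Part (b) follows from (R1), (R2) and Schauder estimates for \eqref{H}.

The lower density bound for $\Per(U;\cC\cap\cdot)$, a measure that vanishes on $\partial\cC$, implies $\cH^n(\Gamma(U)\cap\partial\cC)=0$. Any limit of the area measures of the graphs is at most $C\cH^n$ restricted to $\Gamma(U)$, by the upper bound. So no area is lost on the wall, and the graphs converge as varifolds in $\ol\cC$.

\medskip
\emph{Step 2. The equation.}
Let $U=E\times\R$. By Step 1, $\Sigma$ has zero volume and $\cH^{n-1}(\Sigma\cap\partial\Omega)=0$. By Hausdorff convergence, for every $R$,
\begin{gather*}
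\int_{\Gamma_k\cap\{|z-z_k|<R\}}\psi_k=|\{|u_k-z_k|<R\}|\to0,\\
\int_{\partial\Gamma_k\cap\{|z-z_k|<R\}}\psi_k\le\cH^{n-1}\big(\partial\Omega\cap\{|u_k-z_k|<R\}\big)\to0 .
\end{gather*}
Pass to the limit in the first variation formula for $\Gamma_k$, using \eqref{H}. We obtain
\[
\int_\Sigma\div_\Sigma Z=-\int_\Sigma c\,Z\cdot\nu
\]
for vector fields $Z$ compactly supported in $\Omega$. If $q\ge1$, this holds for all $Z$ tangent to $\partial\Omega$, because the boundary integrand is $O(|\beta_k|)=O(\psi_k)$.

If $q=0$ and $\beta\not\equiv0$, then (c) follows from (R1), (R2) and elliptic regularity, applied to $E$. The case $q=0$, $\phi\equiv0$ is the same problem as $q=1$, $\phi\equiv0$. So we may assume $q\ge1$.

\medskip
\emph{Step 3. Regularity at the wall for $q\ge1$.}
Now (R3) applies to $\Sigma$. Blow-ups of $E$ at wall points converge as sets and as varifolds, by the argument of Step 1. The limits are cones in a half-space. They satisfy the density estimates, minimize perimeter in the open half-space, and are stationary with free boundary. These properties are preserved under further blow-up. So is stability, by smooth convergence on the regular part.

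Suppose that $\cH^s(\sing\Sigma\cap\partial\Omega)>0$ for some $s\ge0$. Federer's dimension reduction \cite{Simon} gives such a cone of the form $C\times\R^{n-j}$, with $j\le n-s$. Here $C\subset\R^j_+$, and the origin is its only singular point on the wall. If $j\le7$, then $C$ has no interior singular points, by (R1). Reflection across the wall then gives a minimal cone in $\R^j$ that is smooth and embedded away from $0$.

If $j=2$, the boundary of $C$ consists of rays. Two adjacent rays could be shortened by a chord in the open half-plane, so there is only one. It is orthogonal to the wall by stationarity. If $j=3$, the link of the reflected cone consists of disjoint great circles, so it is a single one. In both cases the origin is regular by (R3), a contradiction. Hence $j\ge4$, and $\sing\Sigma$ has dimension at most $n-4$. So $E$ is an equilibrium.

If $E$ is stable, then so is the reflected cone, since first eigenfunctions on symmetric domains are even. Then (R4) excludes $j\le7$. Hence $\sing\Sigma=\emptyset$ for $n\le7$.
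\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Choose a connected, relatively open set $\mathcal O\Subset\Sigma'$ that contains the support of $\zeta$ and whose relative boundary is smooth and transversal to $\partial\Omega$. Consider $L$ on $\mathcal O$, with the Dirichlet condition on the relative boundary and the condition $\partial_\mu=\sigma$ on $\partial\Omega$. Since $Q(\zeta)<0$, its top eigenvalue $\lambda_1$ is positive. Let $h_1>0$ be an eigenfunction.

Choose $\lambda'\in(0,\lambda_1)$ that is not an eigenvalue, and solve
\[
Lh_2=\lambda'h_2+1\ \text{ in }\mathcal O,\qquad \partial_\mu h_2-\sigma h_2=-1\ \text{ on }\partial\Omega,
\]
with $h_2=0$ on the relative boundary. Both functions are smooth in $\mathcal O$ and continuous on $\ol{\mathcal O}$.

For large $t$, the function $h=th_1+h_2$ is positive somewhere. On $\{h\ge0\}$ we have
\[
Lh=t(\lambda_1-\lambda')h_1+\lambda'h+1\ge1,
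\]
and $\partial_\mu h-\sigma h=-1$ on $\partial\Omega$. For small $\ep>0$, take $\cK=\{h\ge\ep\}$ and $\rho=h-2\ep$.
\end{proof}

\end{document}
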